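# Abel's Problem for Volterra Equations without Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work addresses Abel's problem of deciding for which kernels $K$ the equation $y=K*x$ is solved by $x=\frac{d}{dt}(J*y)$. We give a necessary and sufficient condition for all kernels of *finite index*, a class of complex- and matrix-valued kernels that is defined by a differential inequality and contains every scalar completely monotone kernel. The condition is the convergence of one explicit integral of the symbol $F(s)=s\widehat K(s)$. Its necessity follows from a converse to Bernstein's theorem on absolutely convergent Fourier integrals. We then drop the index hypothesis. For every kernel with a signed, complex, or matrix-valued relaxation spectrum, the evident necessary condition $F^{-1}=O(1)$ becomes sufficient when strengthened to $F^{-1}=O((\log|s|)^{-3/2-\varepsilon})$. The exponent $3/2$ is optimal, and we also find the optimal exponents for symbols of finite smoothness.

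## 1. Introduction

Our subject is the Volterra equation of the first kind,
$$
y(t)=\int_0^tK(t-\tau)x(\tau)\,d\tau. \tag{V}
$$
Abel [1] solved it for $K(t)=t^{-\alpha}$, $0<\alpha<1$. *Abel's problem* asks for which $K$ the solution can be written as
$$
x(t)=\frac{d}{dt}\int_{[0,t]}J(d\tau)\,y(t-\tau). \tag{A}
$$

**Definition 1.1.** A $\mathbb C^{d\times d}$-valued measure $J$ on $[0,\infty)$ is *exponentially bounded* if $e^{-at}J$ is finite for some $a$. A *kernel* is a function $K$ for which $K\,dt$ is exponentially bounded. A *resolvent* of $K$ is an exponentially bounded measure $J$ with $K*J=I$ almost everywhere. We call $K$ a *Sonine kernel* if it has an absolutely continuous resolvent.

**Definition 1.2.** The *symbol* of $K$ is $F(s)=s\widehat K(s)$, where the hat denotes the Laplace transform. We write $G=F^{-1}$. We say that $K$ has *spectrum* $\lambda$, a $\mathbb C^{d\times d}$-valued measure, if
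$$
K(t)=\int_{[0,\infty)}e^{-\xi t}\,d\lambda(\xi),\qquad \int\frac{d|\lambda|(\xi)}{1+\xi}<\infty .
$$
A scalar kernel is *completely monotone* (CM) if it has a non-negative spectrum.

The identity $K*J=I$ says that $G=\widehat J$. It therefore implies $J*K=I$, and with it (A). It also implies the necessary condition
$$
G\text{ exists and is bounded on some half-plane }\Pi_a=\{\operatorname{Re}s>a\}. \tag{N}
$$

Darrow and Stepaniants [6] treat Abel's problem for scalar kernels that are Laplace or Fourier transforms of non-negative measures. They record that it is open in general, and they identify non-negativity as the main restriction on their theory. Here we assume no positivity, and we allow systems.

Our first result is an exact criterion. A scalar kernel of finite index (Definition 3.1) has a resolvent if and only if, for some $a>0$, its symbol has no zeros in $\Pi_a$ and
$$
\int_a^\infty\left(\int_{\mathbb R}\frac{|F'(\sigma+i\omega)|^2}{|F(\sigma+i\omega)|^4}\,d\omega\right)^{1/2}\frac{d\sigma}{\sqrt\sigma}<\infty .
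$$
The criterion involves only the moduli of $F$ and $F'$, so no oscillatory integral has to be estimated.

Our second result needs no index hypothesis, and it measures how far (N) is from being sufficient. The table shows which lower bounds for $|F|$ on a half-plane force $K$ to be a Sonine kernel.

| Class of kernels | Sufficient | Not sufficient |
|---|---|---|
| Arbitrary spectrum $\lambda$ | $(\log\lvert s\rvert)^{3/2+\varepsilon}$ | $(\log\lvert s\rvert)^{3/2}$ |
| $F^{(n)}=O(\lvert s\rvert^{\alpha-n})$ for $n\le r$, with $r\ge1$, $0<\alpha\le1$ | $\lvert s\rvert^{\alpha/(2r+1)+\varepsilon}$ | $\lvert s\rvert^{\alpha/(2r+1)}$ |
| All kernels | $\lvert s\rvert^{1/2+\varepsilon}$ | $\lvert s\rvert^{1/2-\varepsilon}$ |

Section 2 reviews earlier work, and Section 3 introduces finite index. We state our results, with examples, in Section 4. We prove the exact criterion in Section 5, the sufficient bounds in Section 6, and their sharpness in Section 7.

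**Note on scope.** We do not obtain an exact criterion for every kernel, and some hypothesis is needed for ours. The kernel $\mathbf 1_{[0,1)}$ has the resolvent $\sum_{n\ge0}\delta_n$, whereas our criterion excludes atoms away from the origin.

**Note on positive definite kernels.** For these kernels, the interconverted kernel of [6] is in general a distribution, and a resolvent in our sense need not exist. Indeed, a resolvent of a continuous scalar $K$ has an atom at $0$. It is then invertible under convolution, so $K$ has locally bounded variation. This rules out the positive definite kernel $\sum_n2^{-n}\cos(4^nt)$.

## 2. Prior Work

### 2.1. Equations of the First Kind

Sonine [18] extended Abel's formula to kernels $t^{-\alpha}E(t)$ with $E$ a power series; see Brunner [5] for the later history. Gripenberg showed that CM kernels, and more generally non-negative, non-increasing kernels, have resolvents unless they vanish identically [9], [10, Sec. 5.5]. The theory of [6] gives explicit interconversion formulas for non-negative spectra.

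Sonine kernels also underlie general fractional calculus [11, 14, 16]. Zheng [20] obtained further examples, including variable-exponent kernels, by perturbation. The description of all Sonine kernels is still listed as open in that literature [7, Sec. 3.3]. The existence theorems known to us rest on positivity, monotonicity, explicit formulas, or closeness to a known Sonine kernel.

### 2.2. Stability Theory

For equations of the second kind with integrable kernels, the Paley–Wiener theorem characterizes integrability of the resolvent [10, Ch. 2]. Non-integrable kernels were treated by Shea and Wainger [17] and by Jordan, Staffans, and Wheeler [13]. Prüss [15] works with *$k$-regular* kernels, which satisfy $|s^n\widehat K^{(n)}|\le C|\widehat K|$ for $n\le k$. That inequality keeps zeros away from the imaginary axis. Finite index allows infinitely many zeros to approach it.

### 2.3. Harmonic Analysis and Function Theory

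The sufficiency of our criterion is a form of Bernstein's classical theorem [21, Ch. VI], [4]; the new part is its necessity. We use several ideas from elsewhere.

Our differential inequality is a scale-invariant form of Hayman's characterization of Lepson's functions of bounded index [12]. Lemma 5.1 adapts the local zero count for such functions to approximate zeros. Lemma 5.3 uses the classical $L^4$ estimate for lacunary series [21, Ch. V].

Bounding a Dirichlet integral by a valence is standard; see [3] for recent applications. Finally, the Wiener norm of the $n$th power of a Blaschke factor grows like $\sqrt n$ [8, 2]. Our counterexamples exploit this effect at infinitely many scales at once.

## 3. Preliminaries

We write $|\cdot|$ for the operator norm, and $\lesssim$ and $\asymp$ for inequalities up to constants. For a holomorphic function $h$, we set
$$
\|h\|_\sigma=\Big(\int_{\mathbb R}|h(\sigma+i\omega)|^2\,d\omega\Big)^{1/2}.
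$$
We also fix the domain $\mathcal U=\{1/2<|z|<4,\ |\arg z|<3\pi/4\}$.

**Definition 3.1 (Finite index).** A scalar holomorphic function $f$ has *finite index* on $\Pi_a$, $a\ge0$, if there are $N\ge1$ and $A>0$ such that
$$
|s|^N|f^{(N)}(s)|\le A\sum_{n<N}|s|^n|f^{(n)}(s)|,\qquad s\in\Pi_a. \tag{3.1}
$$
A scalar kernel has finite index if $F'$ has finite index on some half-plane. A matrix kernel has finite index if $\det F$ and the entries of $(\operatorname{adj}F)F'(\operatorname{adj}F)$ do.

If $f'$ has finite index, then so does $f$. The two definitions for kernels therefore agree when $d=1$. If (3.1) holds on $\Pi_a$ and $b\ge a$, then $f(\cdot+b)$ satisfies (3.1) on $\Pi_0$ with the same constants, because $|s|\le|s+b|$ there.

**Proposition 3.2 (Examples of finite index).**

(a) *Let $f$ be holomorphic for $|\arg s|<3\pi/4$ and $|s|$ large. If $\sup_{\rho\mathcal U}|f|\lesssim\max_{[\rho,2\rho]}|f|$ for large $\rho$, then $f$ has finite index on a half-plane.*

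(b) *A scalar kernel with spectrum $\lambda$ has finite index if, for large $\rho$,*
$$
\int\frac{\xi\,d|\lambda|(\xi)}{(\rho+\xi)^2}\lesssim\max_{\rho\le u\le2\rho}\left|\int\frac{\xi\,d\lambda(\xi)}{(u+\xi)^2}\right|.
$$
*In particular, every CM kernel has finite index.*

(c) *A matrix kernel has finite index if its entries are finite sums of terms $t^{-\alpha}(\log t)^nE(t)$, with $\operatorname{Re}\alpha<1$, $n\in\mathbb Z_{\ge0}$, and $E$ entire of exponential type.*

*Proof.* (a) We may assume $f\not\equiv0$. For large $\rho$, the functions $f_\rho(z)=f(\rho z)/\max_{[\rho,2\rho]}|f|$ form a bounded family on $\mathcal U$, none of whose limits vanishes identically. There is an $N$ such that $\sum_{n<N}|f_\rho^{(n)}(z)|\ge1/N$ whenever $|z|=1$ and $\operatorname{Re}z\ge0$. Otherwise, Montel's theorem would give a limit with a zero of infinite order. Cauchy's estimate bounds $f_\rho^{(N)}$ on the same arc, and (3.1) follows.

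(b) We have $F'(s)=\int\xi(s+\xi)^{-2}\,d\lambda$, and $|s+\xi|\asymp|s|+\xi$ for $|\arg s|<3\pi/4$. Now apply (a).

(c) Let $\mathcal O$ be the ring of germs holomorphic at $\infty$. Transforming term by term shows that the entries of $F$ are $\mathcal O$-linear combinations of finitely many functions $s^\gamma(\log s)^n$. Such combinations form an algebra closed under differentiation. For any member $f$, all the functions $(s\frac d{ds})^nf$ lie in one finitely generated $\mathcal O$-module. Since $\mathcal O$ is Noetherian, one of them is an $\mathcal O$-linear combination of its predecessors. This gives (3.1) for large $|s|$. ∎

**Lemma 3.3 (Bernstein).** *Let $g$ be scalar and holomorphic on $\Pi_a$, $a\ge0$, and suppose $B=\int_a^\infty\|g'\|_\sigma\,\sigma^{-1/2}d\sigma<\infty$. Then $g=c+\widehat{f}$ on $\Pi_{4a}$, where $c$ is constant, $f\in L^2_{\rm loc}(0,\infty)$, and $\|e^{-4at}f\|_{L^1}\le B/\sqrt\pi$.*

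*Proof.* For $\sigma>2a$, the mean value property and Minkowski's inequality give
$$
\|g'\|_\sigma\lesssim\sigma^{-1}\int_{\sigma/2}^{3\sigma/2}\|g'\|_u\,du\lesssim B\sigma^{-1/2}.
$$
By the Paley–Wiener theorem for $H^2$, we have $-g'=\widehat\varphi$ with $\|e^{-\sigma t}\varphi\|_{L^2}=(2\pi)^{-1/2}\|g'\|_\sigma$ for $\sigma>2a$. Put $f=\varphi/t$. By Cauchy–Schwarz,
$$
\int_0^\infty e^{-4at}|f|\,dt=2\int_{2a}^\infty\!\int_0^\infty e^{-2\sigma t}|\varphi|\,dt\,d\sigma\le\frac B{\sqrt\pi}.
$$
Finally, $g$ and $\widehat f$ have the same derivative. ∎

The next lemma shows that, under mild regularity, Abel's problem depends only on the behavior of $K$ near $t=0$. Part (b) applies to every kernel with a spectrum.

**Lemma 3.4 (Localization).**

(a) *Suppose that $R(0+)=0$ and that $dR$ is an exponentially bounded measure. Then $K+R$ has a resolvent, or is a Sonine kernel, if and only if the same is true of $K$.*

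(b) *Suppose that $d(tK)$ is an exponentially bounded measure. If $K*J=I$ on some interval $[0,T]$, for a finite measure $J$ on $[0,T]$, then $K$ has a resolvent.*

*Proof.* If $\nu$ is exponentially bounded and $\nu(\{0\})=0$, then $e^{-bt}\nu$ has norm less than one for large $b$. Thus $I\delta_0+\nu$ has an exponentially bounded inverse. Part (a) now follows from $(K+R)*J=1*(I\delta_0+dR*J)$ and symmetry.

For (b), let $\chi(t)=(1-t/T)_+$. Then
$$
K*(\chi J)(t)=\chi(t)I+\int_{[0,t)}(t-\tau)K(t-\tau)\,\frac{\chi(\tau)-\chi(t)}{t-\tau}\,J(d\tau).
$$
The quotient is monotone in $t$ and lies in $[0,1/T]$. Also, $tK(t)$ has a limit at $0$, which must vanish because $K$ is integrable there. The last integral therefore has exponentially bounded variation and vanishes at $0+$. Hence $K*(\chi J)=1*(I\delta_0+\nu)$ with $\nu$ as above. ∎

## 4. Main Results

### 4.1. Kernels of Finite Index

We say that $K$ satisfies the *spectral condition* if, for some $a>0$, the symbol $F$ is invertible on $\Pi_a$ and
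$$
\int_a^\infty\big\|F^{-1}F'F^{-1}\big\|_\sigma\,\frac{d\sigma}{\sqrt\sigma}<\infty. \tag{S}
$$

**Theorem 4.1 (Exact criterion for Abel's problem).** *Every kernel satisfying* (S) *has a resolvent, of the form*
$$
J=G(+\infty)\,\delta_0+J_c(t)\,dt,\qquad J_c\in L^1_{\rm loc}[0,\infty)\cap L^2_{\rm loc}(0,\infty).
$$
*Conversely, every kernel of finite index that has a resolvent satisfies* (S). *In particular, a kernel of finite index is a Sonine kernel if and only if* (S) *holds and $G(\sigma)\to0$ as $\sigma\to+\infty$.*

We deduce this from the following result. Both are proved in Section 5.

**Theorem 4.2 (Converse to Bernstein's theorem).** *Let $g$ be holomorphic on $\Pi_0$ with $g'=p/q^2$, where $p$ and $q$ have finite index on $\Pi_0$ and $q$ has no zeros. Then $g$ is the Laplace transform of a finite measure $\mu$ if and only if the integral below converges. In that case,*
$$
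\sqrt\pi\,|\mu|\big((0,\infty)\big)\le\int_0^\infty\|g'\|_\sigma\,\frac{d\sigma}{\sqrt\sigma}\le C\,|\mu|\big((0,\infty)\big), \tag{4.1}
$$
*where $C$ depends only on the constants in* (3.1) *for $p$ and $q$.*

Taking $g=1/\Phi$ gives an exact Paley–Wiener theorem for kernels that need not be integrable.

**Corollary 4.3 (Integrable resolvents).** *Let $K$ be scalar, with $e^{-\varepsilon t}K\in L^1$ for all $\varepsilon>0$. Let $c_0,c_1\in\mathbb C$ and $\Phi(s)=c_1s+c_0+\widehat K(s)$, and suppose $\Phi'$ has finite index on $\Pi_0$. The equation $c_1\dot x+c_0x+K*x=y$, with zero initial data, is solved by convolution with a finite measure if and only if $\Phi$ has no zeros in $\Pi_0$ and $\int_0^\infty\|\Phi'/\Phi^2\|_\sigma\,\sigma^{-1/2}d\sigma<\infty$.*

In our first example, (N) and (S) coincide. In the second, they do not.

**Example 4.4 (Log-periodic kernels).** Let $K(t)=t^{-\alpha}(1+c\cos\log t)$, with $0<\alpha<1$ and $c\in\mathbb R$. Writing $\kappa e^{i\theta}=\Gamma(1-\alpha+i)/\Gamma(1-\alpha)$ with $\kappa>0$, we find
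$$
F(s)=\Gamma(1-\alpha)\,s^\alpha\big[1+c\kappa\cos(\log s-\theta)\big].
$$
If $|c|\kappa\cosh(\pi/2)<1$, then $|G'|\lesssim|s|^{-1-\alpha}$ and $K$ is a Sonine kernel. Otherwise, $F$ has zeros $e^{2\pi n}s_0$ with $\operatorname{Re}s_0\ge0$. This violates (N), even when $\operatorname{Re}s_0=0$, since $F'\to0$. For $\alpha=1/2$ the condition reads $|c|<1.35\ldots$, so a Sonine kernel can change sign infinitely often near the origin.

**Example 4.5 (Zeros approaching the imaginary axis).** For $\gamma>0$ and $w(s)=e^{-\pi/2}s^{-i}$, let
$$
F(s)=(\log s)^\gamma-\frac{is\,(1-w(s))}{(\log s)^2}.
$$
Inversion along a Hankel contour shows that $F$ is the symbol of a kernel that is $O(t^{-1}\log^{-2}t)$ near $0$. For $|\arg s|<3\pi/4$, we have
$$
F'(s)=-i(\log s)^{-2}\big(1-(1-i)w+o(1)\big).
$$
Since $|w|=e^{-\pi/2}$ on the positive axis, Proposition 3.2(a) shows that the kernel has finite index.

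On $\overline\Pi_0$ we have $\operatorname{Re}(1-w)\ge0$, and $1-w$ vanishes only on $Z=\{ie^{2\pi j}:j\in\mathbb Z\}$. The two terms of $F$ cannot cancel near the positive imaginary axis, and the second dominates elsewhere. With $L=\log|s|$ large, this gives
$$
|F(s)|\asymp L^{-2}\big(L^{\gamma+2}+\operatorname{dist}(s,Z)\big).
$$
Moreover, $|F'|\lesssim L^{-2}$, with the reverse inequality where $w$ is close to $1$. For large $\sigma$, it follows that
$$
\|G'\|_\sigma^2\asymp\sum_{j\ge1}\frac{j^4}{(j^{\gamma+2}+\sigma)^3}\asymp\sigma^{5/(\gamma+2)-3}.
$$
By Theorem 4.1, the kernel has a resolvent *if and only if $\gamma>1/2$*. By comparison, (N) holds for every $\gamma>0$, while the classical sufficient condition $\int|G'(a+i\omega)|\,d\omega<\infty$ requires $\gamma>1$.

### 4.2. Arbitrary Spectra and Rough Kernels

We now drop the index hypothesis. The following is proved in Section 6.

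**Theorem 4.6 (Minimum modulus tests).** *Let $K$ be a kernel with $|G(s)|\lesssim1/m(|s|)$ on some half-plane, where $m$ is positive and non-decreasing. Then $K$ is a Sonine kernel in each of the following cases.*

(a) *$K$ has a spectrum, and*
$$
\int^\infty\frac{\sqrt{\log\rho}}{m(\rho)}\,\frac{d\rho}\rho<\infty. \tag{4.2}
$$

(b) *$|F^{(r)}(s)|\lesssim|s|^{\alpha-r}$ on a half-plane for some integer $r\ge1$ and some $\alpha>0$, and $m(\rho)=\rho^\beta$ with $\beta>\alpha/(2r+1)$.*

(c) *$m(\rho)=\rho^\beta$ with $\beta>1/2$.*

Part (c) is elementary and is included for comparison. In (a), the spectrum may be singular continuous and may have any amount of cancellation. We show in Section 7 that all three tests are sharp.

**Theorem 4.7 (Sharpness).** *Let $m:[1,\infty)\to(0,\infty)$ be non-decreasing, with $m(\rho)/\sqrt\rho$ non-increasing. Suppose that one of the following holds:*

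(a) *the integral* (4.2) *diverges;*

(b) *$m(\rho)=\rho^{\alpha/(2r+1)}$, with $0<\alpha\le1$ and $r\ge1$ an integer;*

(c) *$m(\rho)=\rho^\beta$, with $0<\beta<1/2$.*

*Then there is a real kernel $K\in L^1(0,\infty)$ such that $|F(s)|\ge m(|s|)$ for all large $s\in\overline\Pi_0$, but no measure $J$ satisfies $K*J=1$ on any interval $[0,T]$. In case* (a), *$K$ has a spectrum. In case* (b), *$|F^{(n)}(s)|\lesssim|s|^{\alpha-n}$ on $\Pi_1$ for $n\le r$. In every case, $F/F_0\to1$ as $|s|\to\infty$ in $\overline\Pi_0$, where $F_0$ is the symbol of a CM kernel.*

Since nonzero CM kernels have resolvents, the last statement shows that even the uniform asymptotics of the symbol cannot decide Abel's problem. For smooth kernels, however, a single exponent decides it except at one critical value.

**Corollary 4.8 (Smooth kernels).** *Let $K$ be smooth on $(0,\infty)$, with $e^{-at}t^nK^{(n)}\in L^1$ for some $a$ and all $n$. Define*
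$$
\nu(K)=\inf\big\{\nu:\ |\widehat K(s)^{-1}|\lesssim|s|^\nu\text{ on some half-plane}\big\}\in[0,\infty].
$$
*If $\nu(K)<1$, then $K$ is a Sonine kernel. If $\nu(K)>1$, then $K$ has no resolvent.*

*Proof.* The second claim is (N). For the first, note that $(-s)^n\widehat K^{(n)}$ is the Laplace transform of $(t^nK)^{(n)}$, and so is bounded on $\Pi_a$. The boundary terms vanish because $(t^nK)^{(k)}/t$ is integrable near $0$ for $k<n$. Thus $|F^{(r)}|\lesssim|s|^{1-r}$ for every $r$, and Theorem 4.6(b) applies with $r$ large. ∎

## 5. A Converse to Bernstein's Theorem

The proof of Theorem 4.2 combines two inequalities. Finite index bounds the $L^2$ norm of $g'$ on vertical lines by its largest values on dyadic cells. A lacunary estimate bounds those values by the geometric mean of an $L^1$ norm and an $L^2$ norm in time. The $L^2$ norm can then be absorbed.

For $f$ satisfying (3.1), we call a point $y$ *$\rho$-deep* if
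$$
|f(y)|\le4^{-N}\max_{0\le u\le\rho}|f(y+u)|.
$$

**Lemma 5.1 (Local structure).** *Let $f\not\equiv0$ satisfy* (3.1) *on $\Pi_0$. There are $\delta\in(0,1/4)$ and $C$, depending only on $N$ and $A$, such that the following hold for $x\in\Pi_0$ and $0<\rho\le\delta|x|$.*

(a) *$|f(x)|\le C\max_{\rho/2\le u\le\rho}|f(x+u)|$.*

(b) *The $\rho$-deep points of $\Pi_0\cap B(x,\delta|x|)$ are covered by $N-1$ discs of radius $2\rho$.*

*Proof.* By scaling, assume $|x|=1$, and put $v=\sum_{n<N}|f^{(n)}|$. On the convex set $D=\Pi_0\cap B(x,1/2)$, we have $|f^{(N)}|\le2^NAv$. Grönwall's inequality along segments gives $|f^{(n)}|\le C_1v(x)$ on $D$ for all $n\le N$, with $C_1=C_1(N,A)$. In particular $v(x)\neq0$, and we normalize $v(x)=1$.

(a) Let $P(u)=\sum_{n<N}f^{(n)}(x)u^n/n!$. By equivalence of norms on polynomials of degree less than $N$,
$$
\max_{[\rho/2,\rho]}|P|\gtrsim\sum_{n<N}\rho^n|f^{(n)}(x)|\ge\max\big(|f(x)|,\rho^{N-1}\big).
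$$
The Taylor remainder is at most $C_1\rho^N$. For small $\delta$, this is at most half of the left side, and (a) follows.

(b) It suffices to rule out $N$ deep points $x_1,\dots,x_N$ in this set with mutual distances at least $2\rho$. Let $S_i=[x_i,x_i+\rho]$ and $f_0=f$. Given $f_n$, reorder the points with $i>n$ so that $M_i=\max_{S_i}|f_n|$ is smallest at $i=n+1$, and set
$$
f_{n+1}(s)=\frac{f_n(s)-f_n(x_{n+1})}{s-x_{n+1}}.
$$
We claim that
$$
|f_n(x_i)|\le4^{n-N}\max_{S_i}|f_n|\qquad\text{for }n<i\le N. \tag{5.1}
$$
This holds for $n=0$. Assume it for $n$, let $i>n+1$, and put $\ell=|x_i-x_{n+1}|\ge2\rho$. By the ordering, $|f_n(x_{n+1})|\le4^{n-N}M_i\le M_i/4$. Hence
$$
|f_{n+1}(x_i)|\le\frac{2\cdot4^{n-N}M_i}{\ell},\qquad\max_{S_i}|f_{n+1}|\ge\frac{3M_i/4}{\ell+\rho}\ge\frac{M_i}{2\ell},
$$
which proves (5.1) for $n+1$.

Let $E=\Pi_0\cap B(x,2\delta)$, a convex set containing every $S_i$. The function $f_n$ is an $n$th divided difference of $f$. By the Hermite–Genocchi formula, each value of $n!f_n$ on $E$ is an average of $f^{(n)}$ over points of $E$. In particular, $|f_n|\le C_1$ on $E$ for $n\le N$. For $n<N$, the definition of $f_{n+1}$ and (5.1) give
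$$
\sup_E|f_n|\le\tfrac14\sup_E|f_n|+4\delta C_1,
$$
so $\sup_E|f_n|\le6\delta C_1$. We also have $|f^{(n)}(x)-n!f_n(x)|\le2\delta C_1$. Thus $v(x)\lesssim\delta$, which is impossible for small $\delta$. ∎

For $h$ holomorphic on $\Pi_0$ and $j,k\in\mathbb Z$, define
$$
Q_{j,k}=\{s:\ 2^k\le\operatorname{Re}s\le2^{k+1},\ 2^j\le|s|\le2^{j+2}\},
$$
$$
b_{j,k}=2^k\max_{Q_{j,k}}|h|,\qquad P_k^2=\sum_jb_{j,k}^2,
$$
with $b_{j,k}=0$ for empty cells.

**Lemma 5.2 (Control by peak values).** *Let $p$ and $q$ be as in Theorem 4.2, let $\varepsilon>0$, and let $h(s)=p(s)q(s)^{-2}(1+\varepsilon s)^{-1}$. Then*
$$
2^k\|h\|_{2^k}^2\lesssim\sum_{l\ge0}2^{-l}P_{k+l}^2,
$$
*with a constant depending only on those in* (3.1).

*Proof.* We may assume $p\not\equiv0$. Choose $\delta$ as in Lemma 5.1 for both $p$ and $q$. Fix $j\ge k$, and let
$$
I_j=\{x:\operatorname{Re}x=2^k,\ 2^j\le|x|<2^{j+1}\}.
$$
Put $\rho_l=2^{k+l}$, and let $L$ be the largest integer with $\rho_L\le\delta2^j$. For $x\in I_j$, let $l(x)$ be the largest $l\in\{1,\dots,L\}$ such that $x$ is not $\rho_l$-deep for $q$. Set $l(x)=0$ if there is none.

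The set $\{x\in I_j:l(x)=l\}$ has length $\lesssim\rho_l$. For $l\ge L$, this holds because $I_j$ has length at most $2^{j+2}$. For $l<L$, every point of the set is $\rho_{l+1}$-deep, so we cover $I_j$ by $O(1/\delta)$ discs and apply Lemma 5.1(b).

If $l(x)=0$, we use $|h(x)|\le b_{j,k}/\rho_0$. If $l(x)=l\ge1$, Lemma 5.1(a) gives $u\in[\rho_l/2,\rho_l]$ with $|p(x)|\lesssim|p(x+u)|$. Since $x$ is not $\rho_l$-deep, $|q(x+u)|\lesssim|q(x)|$. Also, $|1+\varepsilon(x+u)|\le2|1+\varepsilon x|$. As $x+u\in Q_{j,k+l-1}\cup Q_{j,k+l}$, we obtain
$$
|h(x)|\lesssim|h(x+u)|\lesssim(b_{j,k+l-1}+b_{j,k+l})/\rho_l.
$$
Therefore $2^k\int_{I_j}|h|^2\lesssim\sum_{l\ge0}2^{-l}b_{j,k+l}^2$. Summing over $j$ finishes the proof. ∎

**Lemma 5.3 (Lacunary estimate).** *Let $h=\widehat\varphi$, where $e^{-\sigma t}\varphi\in L^1\cap L^2$ for all $\sigma>0$. Put*
$$
X_k=2^k\|e^{-2^kt}\varphi\|_{L^1},\qquad Y_k=2^{k/2}\|e^{-2^kt}\varphi\|_{L^2}.
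$$
*Then $P_k^2\le CX_{k-1}Y_{k-1}$ for an absolute constant $C$.*

*Proof.* By scaling, assume $k=1$, and let $\psi=e^{-t}\varphi$. In each nonempty cell $Q_{j,1}$, choose a point $s_j$ where $|h|$ is largest. There are four such cells with $j\le2$, and we put each in a class of its own.

For $j\ge3$, we have $2^{j-1}\le|\operatorname{Im}s_j|\le2^{j+2}$. We divide these indices into ten classes according to $j\bmod5$ and the sign of $\operatorname{Im}s_j$. Within a class, successive values of $|\operatorname{Im}s_j|$ have ratio at least $4$. The points $z_{jj'}=s_j+s_{j'}-2$, with $j\le j'$ in one class, are therefore at mutual distance at least $1$. They lie in the strip $2\le\operatorname{Re}z\le6$.

For $\eta\in L^2(0,\infty)$, the sub-mean value inequality on disjoint discs and Plancherel's theorem give $\sum|\widehat\eta(z_{jj'})|^2\lesssim\|\eta\|_{L^2}^2$. By duality,
$$
\Big\|\sum c_{jj'}e^{-z_{jj'}t}\Big\|_{L^2}^2\lesssim\sum|c_{jj'}|^2.
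$$
Let $v(t)=\sum a_je^{-(s_j-1)t}$ be a finite sum over one class. Applying the last inequality to $v^2$ gives $\|v\|_{L^4}\lesssim\|a\|_{\ell^2}$. By Hölder's inequality,
$$
\Big|\sum a_jh(s_j)\Big|=\Big|\int\psi v\Big|\le\|\psi\|_{L^{4/3}}\|v\|_{L^4}\lesssim(X_0Y_0)^{1/2}\|a\|_{\ell^2}.
$$
Take the supremum over $a$ and sum over the fourteen classes. ∎

*Proof of Theorem 4.2.* Sufficiency and the first inequality in (4.1) follow from Lemma 3.3 with $a=0$.

Conversely, let $g=\widehat\mu$ with $\mu$ finite. For $\varepsilon>0$, set
$$
\varphi=-(te^{-\varepsilon t}\mu)*(\varepsilon^{-1}e^{-t/\varepsilon}),\qquad h(s)=\widehat\varphi(s)=\frac{g'(s+\varepsilon)}{1+\varepsilon s}.
$$
Young's inequality gives
$$
\sum_kX_k\le\int\sum_k2^kte^{-2^kt}\,d|\mu|(t)\lesssim|\mu|\big((0,\infty)\big),\qquad Y_k\le C_\varepsilon\|\mu\|\,\frac{2^{k/2}}{2^k+\varepsilon}.
$$
In particular, $\sum_kY_k$ is finite.

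The functions $p(\cdot+\varepsilon)$ and $q(\cdot+\varepsilon)$ satisfy (3.1) with unchanged constants. By Plancherel's theorem, $2\pi Y_k^2=2^k\|h\|_{2^k}^2$. Lemma 5.2 therefore gives $Y_k\lesssim\sum_{l\ge0}2^{-l/2}P_{k+l}$. Combining this with Lemma 5.3 and Cauchy–Schwarz,
$$
\sum_kY_k\lesssim\sum_kP_k\lesssim\Big(\sum_kX_k\Big)^{1/2}\Big(\sum_kY_k\Big)^{1/2}.
$$
Thus $\sum Y_k\lesssim|\mu|((0,\infty))$, uniformly in $\varepsilon$. Since $\|h\|_\sigma$ is non-increasing in $\sigma$, we have $\int_0^\infty\|h\|_\sigma\,\sigma^{-1/2}d\sigma\lesssim\sum Y_k$. Letting $\varepsilon\to0$ and applying Fatou's lemma proves (4.1). ∎

*Proof of Theorem 4.1.* We have
$$
G'=-F^{-1}F'F^{-1}=-\frac{(\operatorname{adj}F)F'(\operatorname{adj}F)}{(\det F)^2}.
$$
If (S) holds, Lemma 3.3 applies to each entry of $G$ and gives a resolvent of the stated form.

Conversely, let $K$ have finite index and a resolvent $J$. Choose $a>0$ so large that $e^{-at}K$ and $e^{-at}J$ are finite and the index inequalities hold on $\Pi_a$. Then $F\widehat J=I$ on $\Pi_a$, so $\det F$ has no zeros there. Theorem 4.2, applied to each entry of $G(\cdot+a)$, gives $\int_a^\infty\|G'\|_\sigma(\sigma-a)^{-1/2}d\sigma<\infty$. This implies (S). ∎

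## 6. Area Estimates for the Inverse Symbol

We now prove Theorem 4.6. Fix $a\ge2$ so that its hypotheses hold on $\Pi_{a/2}$. For $j\ge1$, set
$$
\Omega_j=\{s\in\Pi_a:2^j\le|s|<2^{j+1}\},\qquad D_j=\iint_{\Omega_j}|G'|^2\,d\sigma\,d\omega .
$$
Each $D_j$ is finite, so only large $j$ will matter. We use the area formula: for a non-constant scalar holomorphic $g$, the integral $\iint|g'|^2$ is the area of the image of $g$, counted with multiplicity.

**Lemma 6.1.** *Let $E_l=\big(\sum_{2^l\le j<2^{l+1}}D_j\big)^{1/2}$. If $\sum_{l\ge0}2^{l/2}E_l<\infty$, then* (S) *holds.*

*Proof.* By Cauchy–Schwarz, the part of the integral in (S) with $2^l\le\log_2\sigma<2^{l+1}$ is at most
$$
2^{l/2}\Big(\sum_{j\ge2^l}D_j\Big)^{1/2}\le2^{l/2}\sum_{l'\ge l}E_{l'}.
$$
Sum over $l$ and exchange the two sums. ∎

*Proof of Theorem 4.6.* In case (c), the entries of $G$ lie in $H^2(\Pi_a)$, so $G$ is the Laplace transform of a function. In cases (a) and (b), $m\to\infty$, so by Theorem 4.1 it suffices to verify (S). Let $R=2^j$ be large.

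(a) Let $M\asymp1/m(R)$ bound $|G|$ on $\Omega_j$; we may assume $M\le1$. The formula $F(s)=\int s(s+\xi)^{-1}d\lambda$ extends $F$ to $R\mathcal U$, where $|F|\lesssim R$. Since $1\le|F(R)||G(R)|$, we have $1/M\lesssim R$.

Write an entry of $G$ as $g=c/\Delta$, with $c$ a cofactor and $\Delta=\det F$. Note that $|\Delta(R)|\ge1$. For $|w|\le M$, the function $c-w\Delta$ is $O(R^d)$ on $R\mathcal U$, and its modulus at $R$ is at least $|g(R)-w|$. The set $\Omega_j/R$ lies in a fixed compact subset of $\mathcal U$. After mapping $\mathcal U$ conformally onto the disc, Jensen's inequality gives
$$
\#\{s\in\Omega_j:g(s)=w\}\lesssim\log R+\log^+\frac1{|g(R)-w|}.
$$
Integrating over $|w|\le M$ and summing over the entries, we find
$$
D_j\lesssim M^2\big(\log R+\log(1/M)\big)\lesssim j/m(2^j)^2.
$$
Hence $2^{l/2}E_l\lesssim2^{3l/2}/m(2^{2^l})$. Since $m$ is non-decreasing, this is at most a constant times the part of (4.2) with $2^{l-1}\le\log_2\rho\le2^l$. Lemma 6.1 now applies.

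(b) Decreasing $\beta$, we may assume $\beta<\alpha$. Let $M\asymp R^{-\beta}$ bound $|G|$ on $\Pi_{a/2}\cap\{|s|\ge R/2\}$. Put
$$
\ell=cR^{1-(\alpha-\beta)/r},
$$
with $c>0$ small. Cauchy's estimate gives $|G'(s)|\le2M/\operatorname{Re}s$ on $\Omega_j$. The part of $\Omega_j$ where $\operatorname{Re}s\ge\ell$ therefore contributes $O(M^2R/\ell)$ to $D_j$.

Cover the rest by $O(R/\ell)$ squares of side $\ell$ in $\overline\Pi_a\cap\{R/2\le|s|\le4R\}$. On one such square, let $P$ be the Taylor polynomial of $F$ of degree $r-1$ at the center. For small $c$,
$$
|F-P|\le\frac1{2M},\qquad|F'-P'|\lesssim\frac1{M\ell}.
$$
It follows that $|GP|,|PG|\le3/2$ and $|P^{-1}|\le2M$. The identity
$$
G'=-G(F'-P')G+(GP)\,(P^{-1})'\,(PG)
$$
then gives $|G'|\lesssim M/\ell+|(P^{-1})'|$. The entries of $P^{-1}$ are rational functions of degree at most $dr$. By the area formula, the square contributes $O(M^2)$.

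Altogether, $D_j\lesssim M^2R/\ell\asymp R^{(\alpha-\beta)/r-2\beta}$. The exponent is negative because $\beta>\alpha/(2r+1)$, and Lemma 6.1 applies. ∎

## 7. Kernels without Resolvents

We prove Theorem 4.7 by adding small multiples of rescaled Blaschke products to a CM symbol. We use van der Corput's lemma [19, Ch. VIII]: if $\phi$ is real and $|\phi''|\ge\kappa$ on an interval, then $|\int Ee^{i\phi}|\le C\kappa^{-1/2}(\|E\|_{L^\infty}+\|E'\|_{L^1})$ on that interval.

### 7.1. The Construction

Extend $m$ by zero to $[0,1)$, and define
$$
K_0(t)=6\int e^{-\xi t}\,dm(\xi),\qquad F_0(s)=6\int\frac{s}{s+\xi}\,dm(\xi).
$$
Then $K_0$ is an integrable CM kernel. For $\rho\ge1$, integration by parts gives
$$
\frac{m(\rho)}2\le\int\frac{\rho\,dm(\xi)}{\rho+\xi}\le\rho\int_\rho^\infty\frac{m(\xi)}{\xi^2}\,d\xi\le2m(\rho).
$$
For fixed $s\in\overline\Pi_0$, the numbers $s/(s+\xi)$ lie in one quadrant and have modulus at least $|s|/(|s|+\xi)$. For $|\arg s|<3\pi/4$, we have $|F_0(s)|\lesssim F_0(|s|)$. Together with Cauchy's estimates, this gives
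$$
|F_0(s)|\ge2m(|s|),\qquad|s^nF_0^{(n)}(s)|\le C_n\,m(|s|)\qquad(s\in\overline\Pi_0,\ |s|\ge1). \tag{7.1}
$$

Let $\Lambda\ge16$ be a large constant, and put $R_j=\Lambda^j$ and $m_j=m(R_j)$ for $j\ge1$. Set $n_j=j$ in case (a), and $n_j=\lceil m_j^2\rceil$ in cases (b) and (c). For large $\Lambda$, we have in every case
$$
n_j\ge j,\qquad\frac{n_{j+1}}{R_{j+1}}\le\frac{n_j}{2R_j},\qquad\sum_j\frac{m_j\sqrt{n_j}}{R_j}<\infty,\qquad\sum_j\frac{\sqrt{n_j}}{m_j}=\infty. \tag{7.2}
$$
Choose $\varepsilon_j\to0$ with
$$
j^{-1/2}\le\varepsilon_j\le1,\qquad\varepsilon_j/2\le\varepsilon_{j+1}\le\varepsilon_j,\qquad\sum_j\frac{\varepsilon_j\sqrt{n_j}}{m_j}=\infty. \tag{7.3}
$$
For instance, let $\varepsilon_j$ take the values $1,\frac12,\frac14,\dots$ on sufficiently long consecutive blocks.

With $a_{j,k}=1+k/n_j$, define
$$
B_j(z)=\prod_{k=1}^{n_j}\frac{a_{j,k}-z}{a_{j,k}+z},\qquad\psi(z)=\frac{z^2}{(z+3)(z+4)(z+5)},\qquad u_j=\psi B_j.
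$$
The rational function $u_j(z)/z$ has simple negative poles and vanishes at infinity. It is thus the Laplace transform of a real sum of exponentials $\kappa_j$. Our kernel and its symbol are
$$
K(t)=K_0(t)+\sum_j\varepsilon_jm_j\kappa_j(R_jt),\qquad F=F_0+V,\qquad V(s)=\sum_j\varepsilon_jm_ju_j(s/R_j).
$$
On the imaginary axis, $|B_j|=1$ and $|B_j'|\le2n_j$. Plancherel's theorem gives $\|\kappa_j\|_{L^2}\lesssim1$ and $\|t\kappa_j\|_{L^2}\lesssim n_j$. Splitting at $t=n_j$ gives $\|\kappa_j\|_{L^1}\lesssim\sqrt{n_j}$, so $K\in L^1$ by (7.2).

In case (a), write $n=n_j=j$. The residue of $B_j$ at $-a_{j,k}$ has modulus at most
$$
\frac{4^nn^{n-1}}{(k-1)!\,(n-k)!}\le(8e)^n,
$$
and $|B_j|\le5^n$ at $-3$, $-4$, and $-5$. The spectrum of $\kappa_j$ thus lies in $[1,5]$ and has total variation at most $C^j$, with $C$ absolute. Since $m_j\le m(1)\Lambda^{j/2}$, the sum $\sum_jm_jC^j/R_j$ converges when $\Lambda>C^2$. Hence $K$ has a spectrum.

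### 7.2. Estimates on the Symbol

Let $w(z)=\min(|z|^2,|z|^{-1})$. On $\overline\Pi_0$ we have $|u_j|\le w$, and Leibniz's rule gives $|z^nu_j^{(n)}|\le C_nn_j^nw$. Using $m_j\le m_{j+1}\le\Lambda^{1/2}m_j$, (7.2), and (7.3) to sum geometric series, we obtain
$$
|V(s)|\le C_\Lambda\varepsilon_jm_j,\qquad|sV'(s)|\le C_\Lambda n_jm_j\qquad(R_j\le|s|\le R_{j+1}). \tag{7.4}
$$
In the same way, with an absolute constant $C$,
$$
|V(s)-\varepsilon_jm_ju_j(s/R_j)|\le C\varepsilon_jm_j/\Lambda\qquad(R_j\le|s|\le2R_j). \tag{7.5}
$$
By (7.1) and (7.4), $F/F_0\to1$, and $|F(s)|\ge m(|s|)$ for large $s\in\overline\Pi_0$.

In case (b), $m_jn_j^r\asymp R_j^\alpha$. For $n\le r$, this gives $|s^nV^{(n)}(s)|\lesssim\sum_jR_j^\alpha w(s/R_j)\lesssim|s|^\alpha$. With (7.1), the required derivative bounds follow.

### 7.3. Nonexistence of the Resolvent

For $1\le y\le2$, write $B_j(iy)=e^{-i\Theta_j(y)}$, where $\Theta_j(y)=2\sum_k\arctan(y/a_{j,k})$. Differentiation gives
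$$
2n_j/5\le\Theta_j'\le n_j,\qquad|\Theta_j''|\ge n_j/16,\qquad|\Theta_j''|+|\Theta_j'''|\lesssim n_j.
$$
Fix $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$. Define
$$
E_j(y)=\chi(y)\frac{F_0(iR_jy)^2}{m_j^2\,\psi(iy)},\qquad W_j(t)=\sqrt{n_j}\int E_j(y)\,e^{i\Theta_j(y)-iR_jty}\,dy.
$$
By (7.1), the amplitudes $E_j$ are bounded in $C^2$. Van der Corput's lemma gives $|W_j|\lesssim1$.

If $R_jt\notin[n_j/5,2n_j]$, the derivative of the phase has modulus at least $n_j/5$. Two integrations by parts then give $|W_j(t)|\lesssim n_j^{-3/2}\le j^{-3/2}$. By (7.2), each $t$ satisfies $R_jt\in[n_j/5,2n_j]$ for at most four values of $j$. Therefore
$$
\sup_{t\ge0}\sum_j|W_j(t)|<\infty. \tag{7.6}
$$

Now suppose that $K*J=1$ on $[0,T]$, for a finite measure $J$ on $[0,T]$. The function $e^{-t}(K*J-1)$ is integrable and vanishes on $[0,T]$, so
$$
|F(s)\widehat J(s)-1|\lesssim|s|\,e^{-T\operatorname{Re}s}\qquad(\operatorname{Re}s\ge1).
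$$
Put $\sigma_j=(2/T)\log R_j$, and let $j$ be large. On the segment from $iR_jy$ to $\sigma_j+iR_jy$, (7.1) and (7.4) give $|G|\le1/m_j$ and $|G'|\lesssim n_j/(R_jm_j)$. Since $n_j/R_j\lesssim2^{-j}$, we find, uniformly in $y\in[1,2]$,
$$
\widehat J(\sigma_j+iR_jy)=G(iR_jy)+o(\varepsilon_j/m_j).
$$
Using $G=1/F_0-V/F_0^2+V^2/(F_0^2F)$ and (7.4), we obtain
$$
\frac1{\sqrt{n_j}}\int W_j(t)e^{-\sigma_jt}\,J(dt)=\int E_j(y)e^{i\Theta_j(y)}\Big(\frac1{F_0}-\frac V{F_0^2}\Big)(iR_jy)\,dy+o(\varepsilon_j/m_j).
$$

There are three contributions to the last integral. One integration by parts shows that the term $1/F_0$ contributes $O(1/(n_jm_j))=o(\varepsilon_j/m_j)$. The $j$th term of $V$ contributes exactly $-\varepsilon_j/m_j$. By (7.5), the other terms of $V$ contribute at most $\varepsilon_j/(2m_j)$ in modulus, provided $\Lambda$ exceeds an absolute constant. Thus, for large $j$,
$$
\int|W_j|\,d|J|\ge\frac{\varepsilon_j\sqrt{n_j}}{4m_j}.
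$$
The left side is summable by (7.6), and the right side is not, by (7.3). This contradiction proves Theorem 4.7. ∎

## 8. Perspectives and Future Directions

Theorem 4.1 settles Abel's problem for kernels of finite index, and Theorems 4.6 and 4.7 determine what a lower bound on the symbol can decide beyond that class. We have left open the endpoint $\beta=1/2$ for arbitrary kernels.

Our results also do not contain Gripenberg's theorem for rough monotone kernels, whose resolvents may be singular. A criterion covering both settings would have to accommodate delays, which the finite index condition excludes.

Finally, (4.1) estimates the size of a resolvent by a non-oscillatory integral of its symbol. It may therefore be useful for certifying the stability of numerical interconversion schemes, such as those of [6], when the fitted spectra change sign.

## References

1. N. H. Abel, *Auflösung einer mechanischen Aufgabe*, J. Reine Angew. Math. **1** (1826), 153–157.
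2. B. Auxemery, A. Borichev, and R. Zarouf, *Asymptotic sharpness of a Nikolskii type inequality for rational functions in the Wiener algebra*, arXiv:2603.03908.
3. A. Baranov, I. Kayumov, and R. Zarouf, *Bernstein-type inequalities for mean $n$-valent functions*, arXiv:2410.04308.
4. A. Beurling, *Construction and analysis of some convolution algebras*, Ann. Inst. Fourier **14** (1964), 1–32.
5. H. Brunner, *1896–1996: One hundred years of Volterra integral equations of the first kind*, Appl. Numer. Math. **24** (1997), 83–93.
6. D. Darrow and G. Stepaniants, *A spectral theory of scalar Volterra equations*, arXiv:2503.06957.
7. G. Dorrego, *A unified spectral framework for aging, heterogeneous, and distributed order systems via weighted Weyl–Sonine operators*, arXiv:2601.05423.
8. D. M. Girard, *The behavior of the norm of an automorphism of the unit disk*, Pacific J. Math. **47** (1973), 443–456.
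9. G. Gripenberg, *On Volterra equations of the first kind*, Integral Equations Operator Theory **3** (1980), 473–488.
10. G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
11. A. Hanyga, *A comment on a controversial issue: a generalized fractional derivative cannot have a regular kernel*, arXiv:2003.04385.
12. W. K. Hayman, *Differential inequalities and local valency*, Pacific J. Math. **44** (1973), 117–137.
13. G. S. Jordan, O. J. Staffans, and R. L. Wheeler, *Local analyticity in weighted $L^1$-spaces and applications to stability problems for Volterra equations*, Trans. Amer. Math. Soc. **274** (1982), 749–782.
14. A. N. Kochubei, *General fractional calculus, evolution equations, and renewal processes*, Integral Equations Operator Theory **71** (2011), 583–600.
15. J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.
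16. S. G. Samko and R. P. Cardoso, *Integral equations of the first kind of Sonine type*, Int. J. Math. Math. Sci. **2003**, no. 57, 3609–3632.
17. D. F. Shea and S. Wainger, *Variants of the Wiener–Lévy theorem, with applications to stability problems for some Volterra integral equations*, Amer. J. Math. **97** (1975), 312–343.
18. N. Sonine, *Sur la généralisation d'une formule d'Abel*, Acta Math. **4** (1884), 171–176.
19. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
20. X. Zheng, *An equivalent formulation of Sonine condition*, arXiv:2402.01323.
21. A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
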